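# A short proof of Zeitlin's theorem on the BV double of a Courant algebroid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zeitlin showed that Courant algebroids with a Calabi–Yau structure are equivalent to certain homotopy BV algebras on a four-term complex. We give a short, self-contained proof of existence, uniqueness and the converse. The main point is that the product is left-symmetric. This one identity gives homotopy associativity, with a closed formula for the homotopy, and reduces the second-order property of the BV operator to the Courant axioms.

## 1. Introduction

**Known results.** The theorem is due to Zeitlin [Z2, Theorems 4.2 and 4.3]. I know of two approaches to it, both his.

The first [Z1, Theorem 3.1] takes a quasiclassical limit of the Lian–Zuckerman operations [LZ] on a BRST complex. It requires a vertex operator algebra quantizing the algebroid, and it gives existence only.

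The second [Z2] is direct and also treats uniqueness and the converse. It derives a $6\times6$ multiplication table and checks identities on the six summands of the complex. After degrees are taken into account, homotopy associativity involves 60 triples of summands, and the second-order property involves 107. The proof in [Z2] computes the hardest associativity case and leaves the other cases to the reader.

**What is new.** We replace these checks by two observations.

1. The complex is generated by two of its summands under the operators $c$ and $t=\frac12[Q,c]$, and left multiplications commute with both operators.
2. The product is left-symmetric. This takes two operator commutators and one short general argument.

No associator has to be expanded. The associativity homotopy is given by the single formula (4), in terms of the commutativity homotopy. The proof also shows that three hypotheses of the converse in [Z2] are redundant: the two weight conditions and the bilinearity of the commutativity homotopy over the base algebra.

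**Credit.** The product and the values of the homotopies are Zeitlin's. Left symmetry is suggested by the same property of the normally ordered product in a vertex algebra [BK]. Step 5 below is a homotopy version of the classical fact that a commutative left-symmetric algebra is associative (see e.g. [D]). The operators in Step 6 are the Koszul–Akman higher brackets [A]. No result from these sources is used in the proof.

## 2. Definitions and statement

The ground field $\Bbbk$ has characteristic different from 2. Square brackets denote graded commutators of operators, and "commute" and "central" are meant in the graded sense.

### The complex

As in [Z2], $(\mathcal F,Q)$ is a complex in degrees $0,1,2,3$, with operators $b$ and $c$ of degrees $-1$ and $1$ such that
$$b^2=c^2=0,\qquad [Q,b]=0,\qquad [b,c]=1.$$
Put $K=\ker b$. Then $\mathcal F=K\oplus cK$ and $c$ is injective on $K$, so $K^3=0$. Write $R=K^0$ and $E=K^1$. Throughout, $u,v\in R$ and $A,B,C\in E$, while $x,y,z$ are homogeneous elements of $\mathcal F$. The standing assumption of [Z2] is that the component $\tilde Q:cR\to K^2$ of $Q$ is bijective.

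Set
$$t=\tfrac12[Q,c].$$
This operator commutes with $Q$, $c$ and $b$. Both $Q$ and $t$ preserve $K$, so $tE=0$ and $QK^2=0$. Let $d=Q|_R:R\to E$. Since $Q(cu)=2tu-c\,du$, the standing assumption says that $t:R\to K^2$ is bijective. Therefore
$$\mathcal F^0=R,\qquad \mathcal F^1=E\oplus cR,\qquad \mathcal F^2=cE\oplus tR,\qquad \mathcal F^3=ctR. \tag{1}$$
In [Z2] these six summands are called $V_0,V_1',V_0',V_1'',V_0'',V_0'''$. The differential is
$$Qu=du,\qquad QA=t\operatorname{div}A,\qquad Q(tu)=0,\qquad Qc=2t-cQ, \tag{2}$$
where the second equation defines $\operatorname{div}=2b\tilde Q^{-1}Q|_E:E\to R$. Conversely, any linear maps $d$ and $\operatorname{div}$ with $\operatorname{div}d=0$ define such a complex by (1) and (2).

### Courant algebroids

A *Calabi–Yau Courant algebroid* on $(R,E,d,\operatorname{div})$ consists of bilinear operations $uv\in R$, $uA\in E$, $\langle A,B\rangle\in R$ and $A\circ B\in E$ satisfying the axioms below. We write $\rho_Au=\langle A,du\rangle$.

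* **(C0)** $R$ is a commutative associative algebra, $E$ is an $R$-module, and $\langle\,,\rangle$ is symmetric and $R$-bilinear.
* **(C1)** $A\circ B+B\circ A=d\langle A,B\rangle$.
* **(C2)** $d(uv)=u\,dv+v\,du$, $\quad\langle du,dv\rangle=0$, $\quad du\circ A=0$.
* **(C3)** The following three identities hold:
$$\begin{aligned}A\circ(uB)&=(\rho_Au)B+u(A\circ B),\\ \rho_A\langle B,C\rangle&=\langle A\circ B,C\rangle+\langle B,A\circ C\rangle,\\ A\circ(B\circ C)&=(A\circ B)\circ C+B\circ(A\circ C).\end{aligned}$$
* **(C4)** $\operatorname{div}(uA)=u\operatorname{div}A+\langle du,A\rangle$, $\quad\operatorname{div}(A\circ B)=\rho_A\operatorname{div}B-\rho_B\operatorname{div}A$.

Axioms (C0)–(C3) define a Courant algebroid in the algebraic sense of [R, Z2]. Axiom (C4), together with $\operatorname{div}d=0$, defines the Calabi–Yau structure. We need neither a unit nor nondegeneracy of the pairing.

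### BV-LZ algebras

For a homogeneous map $f:\mathcal F^{\otimes n}\to\mathcal F$, put $\delta f=Qf-(-1)^{|f|}fQ$, where $Q$ acts on tensors with Koszul signs. Then $\delta^2=0$. For a product $\mu(x,y)=x\cdot y=L_xy$ of degree 0, define
$$\kappa(x,y)=x\cdot y-(-1)^{|x||y|}y\cdot x,\qquad \alpha(x,y,z)=(x\cdot y)\cdot z-x\cdot(y\cdot z),$$
$$\Phi_x=[b,L_x]-L_{bx},\qquad \{x,y\}=(-1)^{|x|}\Phi_xy.$$

A *homotopy BV algebra of Lian–Zuckerman type*, or *BV-LZ algebra* [Z2, §4.1], consists of $\mu$, a bilinear map $m$ and a trilinear map $\nu$, the last two of degree $-1$, such that:

* **(B1)** $\delta\mu=0$, that is, $[Q,L_x]=L_{Qx}$;
* **(B2)** $\kappa=\delta m$;
* **(B3)** $\alpha=\delta\nu$;
* **(B4)** each $\{x,-\}$ is a derivation of $\mu$, of degree $|x|-1$;
* **(B5)** $[Q,\{x,-\}]=\{Qx,-\}$.

We call it *admissible* if:

* **(H1)** $[c,L_x]=0$ for all $x$;
* **(H2)** $m(E,E)\subset cR$, and $m$ vanishes on all other pairs of summands of (1);
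* **(H3)** the $tR$-component of $A\cdot B$ is symmetric in $A$ and $B$.

Its *underlying operations* are
$$uv=u\cdot v,\qquad uA=\operatorname{pr}_E(u\cdot A),\qquad \langle A,B\rangle=b\,m(A,B),\qquad A\circ B=\{A,B\}=-b(A\cdot B).$$

Finally, put $\mathcal V_0=R\oplus cR\oplus tR\oplus ctR$ and $\mathcal V_1=E\oplus cE$. The *weight conditions* of [Z2] are $\mathcal V_i\cdot\mathcal V_j\subset\bigoplus_{k\le i+j}\mathcal V_k$ and $\{\mathcal V_i,\mathcal V_j\}\subset\bigoplus_{k<i+j}\mathcal V_k$. They amount to
$$\mathcal V_0\cdot\mathcal V_0\subset\mathcal V_0,\qquad \{\mathcal V_0,\mathcal V_0\}=0,\qquad \{\mathcal V_0,\mathcal V_1\}+\{\mathcal V_1,\mathcal V_0\}\subset\mathcal V_0. \tag{3}$$

### The theorem

**Theorem.**

**(a)** *Every Calabi–Yau Courant algebroid on $(R,E,d,\operatorname{div})$ underlies an admissible BV-LZ algebra on $\mathcal F$, its BV double. The operations $\mu$, $m$ and $\{\,,\}$ are unique. They satisfy $\{u,-\}=0$, $\{A,u\}=\rho_Au$ and (3). Each $\mathcal F^i$ is an $R$-module under $\mu$, the map $m$ is $R$-bilinear, and the $\mathcal V_0$-component of $\mu$ on $\mathcal V_1\times\mathcal V_1$ is symmetric.*

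**(b)** *Conversely, suppose an admissible BV-LZ algebra on $\mathcal F$ satisfies $(u\cdot v)\cdot x=u\cdot(v\cdot x)$ for $x\in R\oplus E$. Then its underlying operations form a Calabi–Yau Courant algebroid, and its $\mu$, $m$ and $\{\,,\}$ are those of the BV double.*

**(c)** *In both cases an associativity homotopy is*
$$\nu(x,y,z)=m(x\cdot y,z)-(-1)^{|x|}x\cdot m(y,z)-(-1)^{|y||z|}m(x,z)\cdot y. \tag{4}$$
*It vanishes on all triples of summands except for*
$$\begin{aligned}\nu(A,B,C)&=m(A,C)\cdot B-m(B,C)\cdot A,\\ \nu(tu,B,C)&=\nu(B,tu,C)=-m(B,C)\cdot tu.\end{aligned} \tag{5}$$

Part (a) is Theorem 4.2 of [Z2]. Part (b) is Theorem 4.3(1) with fewer hypotheses, and (5) is Theorem 4.3(2). The axioms allow one to add any $\delta$-closed map of degree $-1$ to $\nu$. So (5), here as in [Z2], specifies a choice of homotopy.

## 3. The product

Write $\mathcal F=G\oplus I$, where
$$G=R\oplus E,\qquad I=c\mathcal F+t\mathcal F=cR\oplus\mathcal F^2\oplus\mathcal F^3.$$
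The subspace $I$ is a subcomplex. The subspace $G$ generates $\mathcal F$ over the graded-commutative algebra $W=\Bbbk[c,t]$.

Call an operator *$W$-linear* if it commutes with $c$ and $t$. Such an operator is determined by its values on $G$. If $X$ is $W$-linear, so is $[Q,X]$, because $[Q,c]=2t$ and $[Q,t]=0$.

**Lemma.** *Let $f:\mathcal F\otimes\mathcal F\to\mathcal F$ be homogeneous. Suppose that each $f(x,-)$ is $W$-linear and that $f(x,y)=(-1)^{|x||y|}f(y,x)$ for $x\in I$. If $f$ vanishes on $G\times G$, then $f=0$.*

*Proof.* The map vanishes on $G\times\mathcal F$ by $W$-linearity, then on $I\times G$ by symmetry, and then on $I\times\mathcal F$ by $W$-linearity. ∎

Now take any four bilinear operations $uv$, $uA$, $\langle A,B\rangle$, $A\circ B$. In this section we assume only that $uv=vu$. Define operators on $K=R\oplus E\oplus tR$ by the following table.

| | on $v$ | on $B$ | on $tv$ |
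|---|---|---|---|
| $M_u$ (degree 0) | $uv$ | $uB$ | $t(uv)$ |
| $\varepsilon_A$ (degree 1) | $vA$ | $t\langle A,B\rangle$ | $0$ |
| $D_A$ (degree 0) | $\rho_Av$ | $A\circ B$ | $t\rho_Av$ |

Extend them to $\mathcal F=K\oplus cK$ so that they commute with $c$. They then commute with $b$ and $t$ as well. Define
$$L_u=M_u,\qquad L_A=\varepsilon_A-cD_A,\qquad L_{cu}=cM_u. \tag{6}$$
For $|x|\ge2$, put $x\cdot y=(-1)^{|x||y|}y\cdot x$ if $|y|\le1$, and $x\cdot y=0$ otherwise. Put $m(A,B)=c\langle A,B\rangle$, and let $m$ vanish on all other pairs of summands. On $G$ the product is
$$u\cdot v=uv,\quad u\cdot A=uA,\quad A\cdot u=uA-c\rho_Au,\quad A\cdot B=t\langle A,B\rangle-c(A\circ B). \tag{7}$$

*Every $L_x$ is $W$-linear.* For $|x|\le1$ this is clear from (6). For $|x|\ge2$, the only condition not forced by degree is $x\cdot cu=c(x\cdot u)$ with $|x|=2$. Both sides equal $cM_ux$.

*The subspace $I$ is central.* In degrees at least 2 this holds by definition. Also, $x\cdot u\equiv u\cdot x$ modulo $c\mathcal F$ for all $x$, so
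$$(-1)^{|x|}x\cdot cu=c(x\cdot u)=c(u\cdot x)=cu\cdot x.$$

We record three computations that serve both directions of the theorem. First, (6) and $[b,c]=1$ give
$$\Phi_u=\Phi_{cu}=0,\qquad \Phi_A=-D_A. \tag{8}$$
Second, $\delta m$ vanishes if either argument lies in the subcomplex $I$. On $G$ we have $\delta m(u,v)=0$ and
$$\begin{gathered}\delta m(u,A)=c\langle du,A\rangle,\qquad \delta m(A,u)=-c\langle A,du\rangle,\\ \delta m(A,B)=Qc\langle A,B\rangle=2t\langle A,B\rangle-c\,d\langle A,B\rangle.\end{gathered} \tag{9}$$
Third, using (2), (7) and $A\cdot tv=tv\cdot A=-ct\rho_Av$, we get
$$\begin{aligned}
\delta\mu(u,v)&=\big(d(uv)-u\,dv-v\,du\big)+c\langle du,dv\rangle,\\
\delta\mu(u,A)&=t\big(\operatorname{div}(uA)-u\operatorname{div}A-\langle du,A\rangle\big)+c(du\circ A),\\
\delta\mu(A,B)&=ct\big(\operatorname{div}(A\circ B)-\rho_A\operatorname{div}B+\rho_B\operatorname{div}A\big).
\end{aligned} \tag{10}$$

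## 4. Existence

Assume (C0)–(C4). The operations of §3 satisfy (H1)–(H3) and have the prescribed underlying operations. We verify (B1)–(B5).

### Step 1. Homotopy commutativity (B2)

Both $\kappa$ and $\delta m$ vanish if an argument lies in $I$. On $G\times G$ they agree by (7), (9), (C1) and the symmetry of the pairing.

### Step 2. The Leibniz rule (B1)

The operator $\delta\mu(x,-)=[Q,L_x]-L_{Qx}$ is $W$-linear. The map $\delta\mu$ is graded symmetric, because $\delta\kappa=\delta^2m=0$. It vanishes on $G\times G$ by (10), (C2) and (C4). The Lemma gives $\delta\mu=0$.

### Step 3. Each $D_A$ is a derivation

The Courant axioms give
$$[M_u,M_v]=[\varepsilon_A,M_u]=0,\qquad [\varepsilon_A,\varepsilon_B]=2tM_{\langle A,B\rangle}, \tag{11}$$
$$[D_A,M_u]=M_{\rho_Au},\qquad [D_A,\varepsilon_B]=\varepsilon_{A\circ B},\qquad [D_A,D_B]=D_{A\circ B}. \tag{12}$$
Indeed, by $W$-linearity it suffices to evaluate on $G$. There (11) follows from (C0). On $E$, the three relations (12) are the three identities (C3). On $v\in R$:

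* the first says that $\rho_A$ is a derivation, which holds because $d$ is one;
* the second is the first identity of (C3);
* the third is the second identity of (C3) with $C=dv$, since $A\circ dv=d\rho_Av$ by (C1) and (C2).

By (6) and (12), $[D_A,L_x]=L_{D_Ax}$ for $|x|\le1$. The remaining nonzero products are defined by swapping the factors, and $D_A$ preserves degree. So $D_A$ is a derivation of $\mu$.

### Step 4. Left symmetry

We claim that
$$[L_x,L_y]=L_{\kappa(x,y)}\qquad\text{for all }x,y. \tag{13}$$
Both sides are graded antisymmetric in $x$ and $y$.

*Both arguments in $G$.* By (11) and (12), $[L_u,L_v]=0$ and
$$[L_A,L_u]=-cM_{\rho_Au}=L_{\kappa(A,u)}.$$
Put $f=\langle A,B\rangle$. Using also (C1), (B1) and (B2), we get
$$[L_A,L_B]=2tM_f-c\,\varepsilon_{A\circ B+B\circ A}=2tL_f-cL_{df}=[Q,cL_f]=L_{Qcf}=L_{\kappa(A,B)}.$$

*One argument in $I$.* The subspace $c\mathcal F$ is a central ideal. In the quotient $R\oplus E\oplus tR$, the element $u$ acts on both sides by $M_u$, we have $A\cdot B=t\langle A,B\rangle$, and all other products vanish. By degree, a nonzero triple product in the quotient has a factor in $R$. So the quotient is associative by (C0), and hence $c\alpha=0$.

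By (B1), $\alpha$ is a chain map, so also
$$2t\alpha=Qc\alpha+c\alpha Q=0.$$
The operator $\alpha(x,y,-)=L_{x\cdot y}-L_xL_y$ is $W$-linear, and therefore vanishes on $I=c\mathcal F+t\mathcal F$. For $z\in I$, centrality now gives
$$z\cdot(x\cdot y)=(-1)^{|z|(|x|+|y|)}(x\cdot y)\cdot z=(-1)^{|z||x|}x\cdot(z\cdot y).$$
Thus $[L_z,L_x]=0=L_{\kappa(z,x)}$, which proves (13).

### Step 5. Homotopy associativity (B3) and part (c)

In any graded algebra, expanding $\kappa$ gives
$$\begin{aligned}&\kappa(x\cdot y,z)-x\cdot\kappa(y,z)-(-1)^{|y||z|}\kappa(x,z)\cdot y\\&\qquad=\alpha(x,y,z)+(-1)^{|y||z|}\big([L_x,L_z]-L_{\kappa(x,z)}\big)y.\end{aligned}$$
Define $\nu$ by (4). Since $\mu$ is a chain map and $\delta m=\kappa$, the left side is $\delta\nu(x,y,z)$. By (13), the right side is $\alpha(x,y,z)$. This proves (B3).

To obtain (5), take each argument in a summand of (1). Then (4) vanishes unless $z\in E$. It vanishes term by term if $x$ or $y$ lies in the ideal $c\mathcal F$, since $cR\cdot c\mathcal F=0$. It vanishes if $x$ or $y$ lies in $R$, by $R$-bilinearity of the pairing. For $x,y\in E\oplus tR$, the first term of (4) is zero and the other two give (5).

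### Step 6. The bracket axioms (B4) and (B5)

From (B1) and $[Q,b]=0$ we get $[Q,\Phi_x]=-\Phi_{Qx}$, which is (B5). Together with (8), this shows that $\Phi_x=0$ for $x\in cR+Q(cR)$. That space contains all values of $\kappa=\delta m$, so $\Phi_{\kappa(x,y)}=0$.

Axiom (B4) says that the operator
$$P(x,y)=[\Phi_x,L_y]-L_{\Phi_xy}$$
vanishes. Put $\sigma=(-1)^{|x||y|}$. Apply $[b,-]$ to (13), substitute $[b,L_x]=\Phi_x+L_{bx}$, and use (13) again. The result is
$$[\Phi_x,L_y]-\sigma[\Phi_y,L_x]=L_w,\qquad w=b\kappa(x,y)-\kappa(bx,y)+\sigma\kappa(by,x).$$
Expanding $\kappa$ gives $w=\Phi_xy-\sigma\Phi_yx$. Hence
$$P(x,y)=\sigma P(y,x).$$

By (8) and Step 3, $P(x,y)=0$ when $|x|\le1$. By symmetry it also vanishes when $|y|\le1$. If $|x|,|y|\ge2$, then $P(x,y)$ has degree at least 3, so it can be nonzero only on $R$. In that case $y$ and $\Phi_xy$ are central, so
$$P(x,y)u=P(x,u)y=0.$$
This proves (B4).

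### Step 7. The additional properties in (a)

The formulas for $\{u,-\}$ and $\{A,u\}$ follow from (8). The module structure and the bilinearity of $m$ follow from (C0). Symmetry on $\mathcal V_1\times\mathcal V_1$ follows from (7), since $cE$ is central and of even degree.

By $W$-linearity, centrality of $I$ and (7), $\mathcal V_0$ is the tensor product algebra $(W/t^2W)\otimes R$. For the same reasons, $\mathcal F/\mathcal V_0$ is its graded-symmetric bimodule $(W/tW)\otimes E$. On both, $b$ acts as $\partial/\partial c$, so it obeys the Leibniz rule for the algebra product and for the two module actions. The bracket measures the failure of that rule, and (3) follows.

## 5. Uniqueness and the converse

Take any admissible BV-LZ algebra on $\mathcal F$. We first show that its $\mu$ and $m$ are those built in §3 from its underlying operations.

By (H1) and (B1),
$$2[t,L_x]=[Q,[c,L_x]]+[c,L_{Qx}]=0,$$
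so each $L_x$ is $W$-linear. In particular, $t(u\cdot A)=u\cdot tA=0$. The kernel of $t$ on $\mathcal F^1$ is $E$, so $u\cdot A=uA$.

By (H2), $m(A,B)=c\langle A,B\rangle$, so $m$ is as in §3 and (9) applies. Axiom (B2) then says that $I$ is central, that $uv=vu$, that $A\cdot u=uA-c\rho_Au$, and that
$$A\cdot B+B\cdot A=2t\langle A,B\rangle-c\,d\langle A,B\rangle.$$
The last equation shows that the pairing is symmetric. The $cE$-component of $A\cdot B$ is $cb(A\cdot B)=-c(A\circ B)$, so the equation also gives (C1). With (H3), it shows that the $tR$-component of $A\cdot B$ is $t\langle A,B\rangle$.

Thus (7) holds. Applying the Lemma to the difference between $\mu$ and the product of §3 shows that the two products coincide. Since $\mu$ determines the bracket, this proves uniqueness in (a).

For (b), it remains to read off the other axioms. Recall that (8) and (10) were derived without them.

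* **(C2) and (C4)** are the five components of (10), which vanish by (B1).
* **(C3)** holds because $D_A=\{A,-\}$ is a derivation, by (B4). Applying it to $u\cdot B$ gives the first identity. Applying it to $B\cdot C$ gives the other two, as the $tR$- and $cE$-components.
* **(C0).** Commutativity and symmetry were shown above. Associativity of $R$ and the module axiom are the hypothesis of (b). For bilinearity, note that $cA\cdot u=c(uA)$ and $cA\cdot B=B\cdot cA=-ct\langle A,B\rangle$. Hence
$$\Phi_{cA}u=c\rho_Au,\qquad \Phi_{cA}B=c(A\circ B)-2t\langle A,B\rangle.$$
By (B4), $\Phi_{cA}(u\cdot B)=(\Phi_{cA}u)\cdot B+u\cdot\Phi_{cA}B$. The $tR$-component of this equation gives $\langle A,uB\rangle=u\langle A,B\rangle$.

This proves (b). Step 5 now applies to this algebra as well, which completes (c). ∎
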